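\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Rn}{{\mathbf{R}^n}}
\newcommand{\Om}{\Omega}
\newcommand{\Omc}{{\Omega^c}}
\newcommand{\bdy}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\simle}{\lesssim}
\newcommand{\simge}{\gtrsim}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{V^{s,p}(\Omega)}
\newcommand{\Vo}{V^{s,p}_0(\Omega)}
\newcommand{\Wsp}{W^{s,p}}
\newcommand{\Csp}{C_{s,p}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A short proof of the boundary point trichotomy\\
for nonlocal Dirichlet problems}
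\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract}.
Bj\"orn, Bj\"orn and Kim showed that for equations of fractional
$(s,p)$-Laplacian type, each boundary point of a bounded open set is regular,
semiregular or strongly irregular.
Their proof rests on the Wiener criterion, the Kellogg property and a
removability theorem.
We give a short proof, in the same generality, which uses none of these and
no capacity.
The only facts quoted about the equation are the unique solvability of the
Dirichlet problem and the interior continuity of solutions, both of which are
needed to state the theorem.
We also show that at a strongly irregular point, one sequence recovers the
boundary value for all continuous Sobolev data, bounded or not.
}

\section{Introduction}

This note gives a direct proof of the classification of boundary points
for the equation $\LL u=0$, where
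\[
\LL u(x)=2\,\mathrm{p.v.}\int_{\Rn}|u(x)-u(y)|^{p-2}(u(x)-u(y))k(x,y)\,dy.
\]
Here $n\ge1$, $0<s<1<p<\infty$, and the kernel $k$ is measurable, symmetric
and such that, for some $\Lambda\ge1$,
\begin{equation}\label{eq-k}
\Lambda^{-1}|x-y|^{-n-sp}\le k(x,y)\le\Lambda|x-y|^{-n-sp}.
\end{equation}

Let $\Om\subset\Rn$ be open, bounded and nonempty.
For $g$ in the Sobolev type space $\V$, let $Hg$ be the Sobolev solution
of the Dirichlet problem in $\Om$ with exterior data $g$, see
Theorem~\ref{thm-known}.
A point $x_0\in\bdy\Om$ is called \emph{regular} if $Hg(x)\to g(x_0)$ as
$\Om\ni x\to x_0$, whenever $g\in\V\cap C(\Rn)$.
This is the conjunction of two properties.
\begin{enumerate}
\renewcommand{\theenumi}{\textup{(\Roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\item\label{I}
Whenever $g\in\V\cap C(\Rn)$, the solution $Hg(x)$ has a limit as
$\Om\ni x\to x_0$.
\item\label{II}
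Whenever $g\in\V\cap C(\Rn)$, we have $Hg(y_j)\to g(x_0)$ along some sequence
$\Om\ni y_j\to x_0$.
\end{enumerate}
The point is \emph{semiregular} if only \ref{I} holds, and
\emph{strongly irregular} if only \ref{II} holds.
The main theorem of Bj\"orn--Bj\"orn--Kim~\cite{BBK2} rules out the fourth
possibility.

\begin{thm}\label{thm-trich}
\textup{(Trichotomy, \cite[Theorem~1.1]{BBK2})}
Every point of $\bdy\Om$ is of exactly one of the three types\/\textup{:}
regular, semiregular, strongly irregular.
\end{thm}

The proof in \cite{BBK2} distinguishes two cases, according to whether $\Omc$
has zero capacity near $x_0$ or not.
The first case uses a removability theorem \cite[Theorem~1.4]{BBK2}.
In the second, regular points close to $x_0$ are supplied by the Kellogg property
from Bj\"orn--Bj\"orn--Kim~\cite{BBK1} and by the Wiener criterion of
Kim--Lee--Lee~\cite{KLL}.

We never look for regular points.
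Instead we use a function $g$ for which \ref{II} fails.
Then $v=Hg-g$ has zero boundary values in the Sobolev sense, and yet
$|v|\ge\eps>0$ in $Q\cap\Om$ for some cube $Q\ni x_0$.
If $Q\setm\Om$ has measure zero, then every $\phi\in C_c^\infty(Q)$ is dominated
by a multiple of $|v|$, and is therefore an admissible test function.
So \emph{all} Sobolev solutions solve the equation in the whole of $Q$,
and \ref{I} follows.
It remains to exclude that $Q\setm\Om$ has positive measure.
This requires the equation, since Sobolev functions can jump when $sp<1$, but the
following weak form of boundary continuity is enough.

\begin{prop}\label{prop-mean}
Let $g\in\V\cap C(\Rn)$ and $z\in\Rn$. If
\begin{equation}\label{eq-dens}
\liminf_{r\to0}\frac{|B(z,r)\setm\Om|}{r^n}>0,
\end{equation}
then
\[
\lim_{r\to0}\frac1{r^n}\int_{B(z,r)}|Hg-g|\,dx=0.
\]
\end{prop}

The conclusion is much weaker than what the Wiener criterion gives, see also
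Korvenp\"a\"a--Kuusi--Palatucci~\cite{KKP16} for continuity up to the boundary
under a measure density condition.
Its advantage is that it follows from a single Caccioppoli type estimate, applied at
finitely many levels.
No Sobolev, Poincar\'e or Harnack inequality is needed for this.

Two further results come with little extra work.
We recover the capacitary description of semiregular points from
\cite[Proposition~1.2]{BBK2}.
We also show that the sequence in \ref{II} can be chosen independently of $g$.
This was proved in \cite[Theorems~7.2 and~7.3]{BBK2} for bounded $g$ and for $p=2$,
and the remaining case was left open in the introduction of that paper.

The trichotomy goes back to Luke\v{s}--Mal\'y~\cite{LM} in linear potential theory
and to Bj\"orn~\cite{AB} for $p$-harmonic functions.
Later versions, which also use the Kellogg property, are due to
Adamowicz--Bj\"orn--Bj\"orn~\cite{ABB} and Bj\"orn--Hansevi~\cite{BH}.
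The individual tools below are known.
The Caccioppoli computation is essentially that of
Di Castro--Kuusi--Palatucci~\cite{DKP}.
The only positive term that we keep in it is the purely nonlocal one exploited by
Caffarelli--Chan--Vasseur~\cite{CCV} and Cozzi~\cite{Coz} in their versions of
De Giorgi's level set method.
We also use the familiar fact that there are points at which a nontrivial
measurable set and its complement both have positive lower density, see
Szenes~\cite{Sz} for quantitative results on the line following Kolyada.
Everything that we need of this is proved below.

Section~\ref{sect-prelim} contains the definitions and two simple lemmas.
Proposition~\ref{prop-mean} is proved in Section~\ref{sect-mean} and
Theorem~\ref{thm-trich} in Section~\ref{sect-trich}.
The two further results, which play no role in that proof,
are deduced in Section~\ref{sect-further}.

\section{Sobolev solutions and test functions}\label{sect-prelim}

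\emph{From now on, $n$, $s$, $p$, $k$ and the bounded open set $\Om$ are as in
the introduction.}

\medskip

We write $a\simle b$ if $a\le Cb$ for a constant $C$, and abbreviate
\[
J(t)=|t|^{p-2}t,\qquad Du=Du(x,y)=u(x)-u(y),\qquad d\mu=k(x,y)\,dy\,dx.
\]
The space $\V$ consists of the measurable functions $u$ on $\Rn$ with
\[
\|u\|_V^p:=\int_\Om|u|^p\,dx+\int_\Om\int_\Rn\frac{|Du|^p}{|x-y|^{n+sp}}\,dy\,dx<\infty.
\]
Taking all three integrals over an open set $G$ gives instead the norm of
$\Wsp(G)$.
For functions vanishing a.e.\ outside $\Om$, the norms of $\V$ and $\Wsp(\Rn)$ are
comparable, by symmetry.
The closure of $C_c^\infty(\Om)$ in $\V$ is denoted by $\Vo$, and its members are
taken to vanish everywhere in $\Omc$.

Since $|u(y)|^p\simle|u(x)|^p+|Du|^p$, and $|x-y|\simle1+|y|$ for $x\in\Om$, we have
\begin{equation}\label{eq-tail}
\int_\Rn\frac{|u(y)|^{p-1}+|u(y)|^p}{(1+|y|)^{n+sp}}\,dy<\infty
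\quad\text{for all }u\in\V.
\end{equation}
If $\zeta:\Rn\to[0,1]$ is $1/r$-Lipschitz, then $|D\zeta|\le\min\{1,|x-y|/r\}$
and thus
\begin{equation}\label{eq-cutoff}
\int_\Rn|D\zeta|^pk(x,y)\,dy\simle r^{-sp}\quad\text{for all }x\in\Rn.
\end{equation}
As $|D(\zeta u)|\le|Du|+|u(x)|\,|D\zeta|$, multiplication by $\zeta$ is therefore
a bounded operator on $\V$.

A \emph{solution} in an open set $G$ is a function $u\in\Wsp_{\rm loc}(G)$ such that
$|u(y)|^{p-1}(1+|y|)^{-n-sp}$ is integrable over $\Rn$ and
\[
\E(u,\phi):=\iint_{\Rn\times\Rn}J(Du)\,D\phi\,d\mu=0
\quad\text{for all }\phi\in C_c^\infty(G).
\]
The next theorem defines $Hg$, and is all that we quote about the equation.
Part~(a) is due to Di Castro--Kuusi--Palatucci~\cite{DKP}, see
Korvenp\"a\"a--Kuusi--Palatucci~\cite[Section~2]{KKP17} for the present class of
solutions.
For~(b), see Kim--Lee~\cite[Theorem~4.9]{KL}.

\begin{thm}\label{thm-known}
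\textup{(a)} A solution in an open set $G$ agrees a.e.\ in $G$ with a continuous
function $G\to\R$.

\textup{(b)} For each $g\in\V$ there is exactly one solution $Hg$ in $\Om$ which is
continuous in $\Om$ and satisfies $Hg-g\in\Vo$.
\end{thm}

By uniqueness, $H(ag+b)=aHg+b$ for $a,b\in\R$.
All our test functions come from the following standard observation,
cf.\ \cite[Section~2]{BBK1}.

\begin{lem}\label{lem-test}
Let $\phi\in\V$ and $v\in\Vo$ satisfy $|\phi|\le|v|$ a.e.\ in $\Rn$.
Then $\E(Hf,\phi)=0$ for every $f\in\V$, and the integral converges absolutely.
\end{lem}

\begin{proof}
Let $u=Hf$. If $\psi\in\V$ vanishes a.e.\ outside $\Om$, then by symmetry and
H\"older's inequality,
\[
\iint_{\Rn\times\Rn}|Du|^{p-1}|D\psi|\,d\mu
\le2\iint_{\Om\times\Rn}|Du|^{p-1}|D\psi|\,d\mu
\le2\Lambda\|u\|_V^{p-1}\|\psi\|_V.
\]
If $\psi$ has compact support in $\Om$, mollification therefore shows that
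$\E(u,\psi)=0$.
Choose $v_j\in C_c^\infty(\Om)$ with $\sum_j\|v_j-v\|_V<\infty$.
The functions $\phi_j=\max\{-|v_j|,\min\{\phi,|v_j|\}\}$ have compact support
in $\Om$, tend to $\phi$ a.e., and satisfy
\[
|D\phi_j|\le|D\phi|+|Dv|+\sum_{i}|D(v_i-v)|\in L^p(\Om\times\Rn,\mu).
\]
By dominated convergence, $\E(u,\phi)=\lim_{j\to\infty}\E(u,\phi_j)=0$.
\end{proof}

In particular, if $u=Hg$, $t\in\R$ and $\zeta:\Rn\to[0,1]$ is Lipschitz, then
\begin{equation}\label{eq-test}
\E(u,\zeta(u-t)_+)=0\quad\text{provided that $g\le t$ wherever $\zeta>0$},
\end{equation}
since in that case $0\le\zeta(u-t)_+\le|u-g|$.
The second lemma allows us to handle data which are unbounded at infinity.

\begin{lem}\label{lem-bdd}
If $g\in\V\cap C(\Rn)$, then $u=Hg$ is bounded in $\Om$.
\end{lem}

\begin{proof}
Take a ball $B\supset\Om$ and a Lipschitz function $\zeta$ with
$\chi_B\le\zeta\le\chi_{2B}$. Let $t>m:=\sup_{2B}|g|$.
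Then \eqref{eq-test} applies to $\phi=\zeta(u-t)_+=\chi_\Om(u-t)_+$.
Since $J(Du)\,D\phi\ge0$ in $\Om\times\Om$, it gives
\[
\int_\Om\phi(x)\int_{\Omc}J(u(x)-g(y))k(x,y)\,dy\,dx\le0.
\]
If $\phi(x)>0$, then $J(u(x)-g(y))$ is at least $(t-m)^{p-1}$ for $y\in2B\setm\Om$,
and at least $-|g(y)|^{p-1}$ for $y\notin2B$.
By \eqref{eq-k} and \eqref{eq-tail}, the inner integral is then at least
$c(t-m)^{p-1}-C$, where $c,C>0$ do not depend on $x$ or $t$.
For large $t$ this is positive, which forces $\phi=0$ a.e.
So $u\le t$ in $\Om$. The same argument applies to $-g$.
\end{proof}

\section{Boundary values in the mean}\label{sect-mean}

\begin{proof}[Proof of Proposition~\ref{prop-mean}]
Subtracting a constant, we can assume that $g(z)=0$. Write
\[
u=Hg,\quad w_t=(u-t)_+,\quad B_r=B(z,r)\quad\text{and}\quad
A(f)=\limsup_{r\to0}\frac1{r^n}\int_{B_r}f\,dx.
\]
Fix $\delta>0$. It suffices to prove that $A(w_{2\delta})=0$.
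Indeed, $u_+\le w_{2\delta}+2\delta$ then yields $A(u_+)=0$, the same holds with $g$
replaced by $-g$, and $A(|g|)=0$ by continuity.

\medskip

\emph{Step} 1. \emph{There is a constant $C_0$, independent of $t$, such that}
\begin{equation}\label{eq-key}
A(w_t)\le C_0A(w_t^p)\quad\text{for all }t\ge2\delta.
\end{equation}
Here the comparison constants may depend on $\delta$ and on the lower limit
in \eqref{eq-dens}, but not on $r$ or $t$.
Let $r$ be so small that $g\le\delta$ in $B_{2r}$ and $|B_r\setm\Om|\simge r^n$.
Let $\eta$ be $1/r$-Lipschitz with $\chi_{B_r}\le\eta\le\chi_{B_{2r}}$, and put
$w=w_t$ and
\[
F(x,y)=J(Du)\,D(\eta^pw)+p^p\bigl(w(x)^p+w(y)^p\bigr)|D\eta|^p.
\]

We claim that $F\ge0$. By symmetry, we can assume that $u(x)\ge u(y)$.
If $w(y)=0$, then both terms are nonnegative.
Otherwise $Du=Dw\ge0$.
With $X=\eta(y)Dw$ and $Y=pw(x)|D\eta|$, the convexity inequality
$\eta(x)^p\ge\eta(y)^p-p\eta(y)^{p-1}|D\eta|$ then gives
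\[
J(Du)\,D(\eta^pw)\ge X^{p-1}(X-Y)\ge-Y^p,
\]
which proves the claim.
Moreover, if $x\in B_r$ and $y\in B_r\setm\Om$, then $u(y)=g(y)\le t-\delta$, and hence
\[
F(x,y)\ge J(u(x)-u(y))\,w(x)\ge\delta^{p-1}w(x).
\]
Now integrate $F$ with respect to $\mu$.
As $\E(u,\eta^pw)=0$ by \eqref{eq-test}, we get
\[
r^{-sp}\int_{B_r}w\,dx\simle\iint F\,d\mu
=2p^p\iint w(x)^p|D\eta|^p\,d\mu
\simle\int_\Rn\frac{r^nw(x)^p\,dx}{\max\{r,|x-z|\}^{n+sp}}.
\]
In the last inequality we used \eqref{eq-cutoff} for $x\in B_{4r}$, while for
$x\notin B_{4r}$ only $y\in B_{2r}$ contribute, and then $|x-y|\ge\frac12|x-z|$.
By Fubini's theorem, the estimate can be rewritten as
\[
\frac1{r^n}\int_{B_r}w\,dx
\simle r^{sp}\int_r^\infty\biggl(\frac1{\rho^n}\int_{B_\rho}w^p\,dx\biggr)
\frac{d\rho}{\rho^{1+sp}}.
\]
For fixed $\rho_0>0$, the integral over $\rho>\rho_0$ is finite by \eqref{eq-tail},
so its contribution vanishes as $r\to0$.
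The contribution from $r<\rho<\rho_0$ is at most
$(sp)^{-1}\sup_{\rho<\rho_0}\rho^{-n}\int_{B_\rho}w^p\,dx$.
Letting $r\to0$ and then $\rho_0\to0$ proves \eqref{eq-key}.

\medskip

\emph{Step} 2. \emph{Lowering the level.}
By Lemma~\ref{lem-bdd} and the continuity of $g$, there is $M>0$ with $u\le M$
in $B_1$.
Since $p>1$, we can choose $h>0$ with $C_0h^{p-1}\le\frac12$.
For $t\ge2\delta$ we have
\[
w_t^p\le h^{p-1}w_t+pM^{p-1}w_{t+h}\quad\text{in }B_1.
\]
This is clear where $w_t\le h$, and follows from $w_t^p-h^p\le pM^{p-1}(w_t-h)$
elsewhere. Thus \eqref{eq-key} yields
\[
A(w_t)\le\tfrac12A(w_t)+C_0pM^{p-1}A(w_{t+h}).
\]
As $A(w_t)$ is finite, $A(w_{t+h})=0$ implies that $A(w_t)=0$.
But $A(w_t)=0$ for all $t\ge M$, so after finitely many steps we arrive at
$A(w_{2\delta})=0$.
\end{proof}

\section{The trichotomy}\label{sect-trich}

\begin{proof}[Proof of Theorem~\ref{thm-trich}]
The three types exclude each other by definition.
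Assuming that \ref{II} fails at $x_0\in\bdy\Om$, we must prove \ref{I}.
Let $g\in\V\cap C(\Rn)$ be a function for which \ref{II} fails, and let
$v=Hg-g\in\Vo$.
Since $g$ is continuous, there are $\eps>0$ and an open cube $Q\ni x_0$ such that
\begin{equation}\label{eq-gap}
|v|\ge\eps\quad\text{in }Q\cap\Om.
\end{equation}

We first show that $|Q\setm\Om|=0$.
If not, the proportion $\theta=|Q\cap\Om|/|Q|$ of $\Om$ in $Q$ satisfies
$0<\theta<1$. Bisect $Q$ into $2^n$ equal cubes.
The proportion of $\Om$ is at most $\theta$ in one of them, and at least $\theta$
in one of them.
Sliding the former to the latter within $Q$, we find a cube $Q_1\subset Q$ of half
the side length, in which the proportion is exactly $\theta$.
Repeating this gives cubes $Q_1\supset Q_2\supset\cdots$, all with proportion
$\theta$, and with diameters $r_j=2^{-j}\diam Q$.
Let $z$ be the common point of their closures.
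If $r_j\le r<2r_j$, then $Q_j\subset B(z,r)$, and so
\[
|B(z,r)\setm\Om|\ge(1-\theta)|Q_j|\simge r^n
\quad\text{and}\quad
\int_{B(z,r)}|v|\,dx\ge\eps\theta|Q_j|\simge r^n.
\]
This contradicts Proposition~\ref{prop-mean}. Hence $|Q\setm\Om|=0$.

Now let $f\in\V$ be arbitrary.
Then $Hf$ satisfies \eqref{eq-tail}, and $Hf\in\Wsp(Q)$ because $|Q\setm\Om|=0$.
By \eqref{eq-gap}, every $\phi\in C_c^\infty(Q)$ satisfies
$|\phi|\le\eps^{-1}\|\phi\|_\infty|v|$ a.e.\ in $\Rn$, so $\E(Hf,\phi)=0$ by
Lemma~\ref{lem-test}.
Thus $Hf$ is a solution in $Q$.
By Theorem~\ref{thm-known}\,(a), it agrees a.e.\ in $Q$ with some $U\in C(Q)$.
Both functions are continuous in the open set $Q\cap\Om$, so they coincide there, and
\[
\lim_{\Om\ni x\to x_0}Hf(x)=U(x_0).
\]
In particular, \ref{I} holds.
\end{proof}

\section{The two types of irregular points}\label{sect-further}

The \emph{Sobolev capacity} $\Csp(K)$ of a compact set $K$ is the infimum of
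$\|\eta\|_{\Wsp(\Rn)}^p$ over all $\eta\in C_c^\infty(\Rn)$ with $\eta\ge1$ on $K$.
The following characterization is part of \cite[Proposition~1.2]{BBK2}.
It too can be obtained without the Wiener criterion and the Kellogg property.

\begin{prop}\label{prop-cap}
A point $x_0\in\bdy\Om$ is semiregular if and only if
$\Csp(\overline{B}\setm\Om)=0$ for some ball $B$ centred at $x_0$.
\end{prop}

\begin{proof}
Let $x_0$ be semiregular, and take $v$, $\eps$ and $Q$ from
Section~\ref{sect-trich}.
Choose $B$ with $\overline{B}\subset Q$, and $v_j\in C_c^\infty(\Om)$ tending to $v$
in $\Wsp(\Rn)$.
Then $|v-v_j|/\eps\ge1$ a.e.\ in the open set $Q\setm\supp v_j$, which contains
$K:=\overline{B}\setm\Om$.
Mollifying this function shows that
$\Csp(K)\le\eps^{-p}\|v-v_j\|_{\Wsp(\Rn)}^p\to0$.

Conversely, let $\eta_j\in C_c^\infty(\Rn)$ tend to $0$ in $\Wsp(\Rn)$, with
$\eta_j\ge1$ on $K=\overline{B}\setm\Om$. Then $|K|=0$.
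Take $g\in C_c^\infty(B)$ with $0\le g\le1=g(x_0)$.
The Lipschitz functions $g_j=g(1-2|\eta_j|)_+$ have compact support in $\Om$, and
\[
\|g-g_j\|_V=\|g\min\{1,2|\eta_j|\}\|_V\simle\|\eta_j\|_V\to0.
\]
So $g\chi_\Om$, which equals $g$ a.e., belongs to $\Vo$.
By uniqueness, $Hg=g\chi_{\Omc}$, which vanishes in $\Om$.
Hence \ref{II} fails, and $x_0$ is semiregular by Theorem~\ref{thm-trich}.
\end{proof}

The last result is obtained by comparison with the function
$d(x)=\min\{1,|x-x_0|\}$, as was done for bounded data in \cite[Theorem~7.2]{BBK2}.
An unbounded $g$ is not majorized by any $\eps+md$, but the argument in
Lemma~\ref{lem-bdd} shows that this is only needed near $\Om$.
We keep the assumption $g\in C(\Rn)$ from \ref{II}, and do not treat data that are
continuous only at $x_0$, which are also considered in \cite[Section~7]{BBK2}.

\begin{prop}\label{prop-univ}
Let $x_0\in\bdy\Om$ be strongly irregular, and choose $\Om\ni y_j\to x_0$ with
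$Hd(y_j)\to0$. Then $Hg(y_j)\to g(x_0)$ for every $g\in\V\cap C(\Rn)$.
\end{prop}

\begin{proof}
We can assume that $g(x_0)=0$. Let $u=Hg$ and $\eps>0$.
By Lemma~\ref{lem-bdd}, $M:=\sup_\Om|u|<\infty$.
Take $B$ and $\zeta$ as in the proof of that lemma, with $B\supset B(x_0,1)$.
For all large $m>M$ we have $g\le\eps+md$ in $2B$. Put
\[
U=H(\eps+md)=\eps+mHd\quad\text{and}\quad\phi=\zeta(u-U)_+=\chi_\Om(u-U)_+.
\]
Since $0\le\phi\le|(u-g)-m(Hd-d)|$, Lemma~\ref{lem-test} gives
$\E(u,\phi)=\E(U,\phi)=0$.
As $J$ is increasing, $(J(Du)-J(DU))\,D\phi\ge0$ in $\Om\times\Om$, and therefore
\[
\int_\Om\phi(x)\int_{\Omc}\bigl(J(Du)-J(DU)\bigr)k(x,y)\,dy\,dx\le0.
\]
Suppose that $\phi(x)>0$, so that $U(x)<u(x)\le M$.
Then $J(Du)-J(DU)$ is nonnegative for $y\in2B\setm\Om$, and at least
$(m-M)^{p-1}-(M+|g(y)|)^{p-1}$ for $y\notin2B$.
By \eqref{eq-k} and \eqref{eq-tail}, the inner integral is at least
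$c(m-M)^{p-1}-C$, with $c,C>0$ independent of $x$ and $m$.
For large $m$ we conclude that $\phi=0$, i.e.\ $u\le\eps+mHd$ in $\Om$.
Hence $\limsup_{j\to\infty}u(y_j)\le\eps$.
Letting $\eps\to0$, and applying the result also to $-g$, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABB}
{\sc Adamowicz, T., Bj\"orn, A.} and {\sc Bj\"orn, J.},
Regularity of $p(\cdot)$-superharmonic functions, the Kellogg property and
semiregular boundary points,
{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 31} (2014), 1131--1153.

\bibitem{AB}
{\sc Bj\"orn, A.},
A regularity classification of boundary points for $p$-harmonic functions and
quasiminimizers,
{\it J. Math. Anal. Appl.} {\bf 338} (2008), 39--47.

\bibitem{BBK1}
{\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Kim, M.},
Perron solutions and boundary regularity for nonlocal nonlinear Dirichlet problems,
{\tt arXiv:2406.05994}.

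\bibitem{BBK2}
{\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Kim, M.},
Semiregular and strongly irregular boundary points for nonlocal Dirichlet problems,
{\tt arXiv:2506.23188}.

\bibitem{BH}
{\sc Bj\"orn, A.} and {\sc Hansevi, D.},
Semiregular and strongly irregular boundary points for $p$-harmonic functions on
unbounded sets in metric spaces,
{\tt arXiv:1912.02247}.

\bibitem{CCV}
{\sc Caffarelli, L., Chan, C. H.} and {\sc Vasseur, A.},
Regularity theory for parabolic nonlinear integral operators,
{\it J. Amer. Math. Soc.} {\bf 24} (2011), 849--869.

\bibitem{Coz}
{\sc Cozzi, M.},
Regularity results and Harnack inequalities for minimizers and solutions of nonlocal
problems: a unified approach via fractional De Giorgi classes,
{\it J. Funct. Anal.} {\bf 272} (2017), 4762--4837.

\bibitem{DKP}
{\sc Di Castro, A., Kuusi, T.} and {\sc Palatucci, G.},
Local behavior of fractional $p$-minimizers,
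{\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 33} (2016), 1279--1299.

\bibitem{KLL}
{\sc Kim, M., Lee, K.-A.} and {\sc Lee, S.-C.},
The Wiener criterion for nonlocal Dirichlet problems,
{\it Comm. Math. Phys.} {\bf 400} (2023), 1961--2003.

\bibitem{KL}
{\sc Kim, M.} and {\sc Lee, S.-C.},
Supersolutions and superharmonic functions for nonlocal operators with Orlicz growth,
{\tt arXiv:2311.01246}.

\bibitem{KKP16}
{\sc Korvenp\"a\"a, J., Kuusi, T.} and {\sc Palatucci, G.},
The obstacle problem for nonlinear integro-differential operators,
{\it Calc. Var. Partial Differential Equations} {\bf 55} (2016), Art. 63.

\bibitem{KKP17}
{\sc Korvenp\"a\"a, J., Kuusi, T.} and {\sc Palatucci, G.},
Fractional superharmonic functions and the Perron method for nonlinear
integro-differential equations,
{\it Math. Ann.} {\bf 369} (2017), 1443--1489.

\bibitem{LM}
{\sc Luke\v{s}, J.} and {\sc Mal\'y, J.},
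On the boundary behaviour of the Perron generalized solution,
{\it Math. Ann.} {\bf 257} (1981), 355--366.

\bibitem{Sz}
{\sc Szenes, A.},
Exceptional points for Lebesgue's density theorem on the real line,
{\it Adv. Math.} {\bf 226} (2011), 764--778.

\end{thebibliography}

\end{document}
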